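\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\rH}{\mathrm H}
\newcommand{\rE}{\mathrm E}
\newcommand{\rU}{\mathrm U}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Co}{\mathrm{Co}_0}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
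\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\supp}{\operatorname{supp}}

\title[Derived symmetries and the Conway group]{Finite derived symmetries of hyperk\"ahler manifolds and the Conway group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apart from an explicit solvable quotient, every finite group of derived autoequivalences of a projective fourfold of $K3^{[2]}$-type is a subgroup of the Conway group fixing a rank three sublattice of the Leech lattice. The same holds in $K3^{[n]}$-type when $n-1$ is squarefree, and for simple groups for all $n$. No invariant stability condition, and no hypothesis on the cohomological action, is assumed.
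\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Enlarging the automorphism group of a K3 surface $X$ to the group $\Aut D^b(X)$ of derived autoequivalences has two effects on finite subgroups: old ones become conjugate, and new ones appear. Hassett and Tschinkel \cite{HT} analyze the first effect for involutions, and end by asking how it is reflected on Hilbert schemes and other moduli spaces. The classification of finite groups of autoequivalences is raised in \cite{HT22}. This paper addresses the classification problem for Hilbert schemes of K3 surfaces and all their projective deformations.

There is a well-established pattern. Finite groups of symplectic automorphisms of K3 surfaces lie in the Mathieu group $M_{23}$ \cite{Muk}. Those of manifolds of $K3^{[n]}$-type are governed by the Conway group $\Co$ of isometries of the Leech lattice \cite{HM,Mon16,FWZ}. Building on \cite{GHV}, Huybrechts \cite{Huy16} identified the groups of symplectic autoequivalences of K3 surfaces {\em that fix a stability condition} in Bridgeland's component: they are the subgroups of $\Co$ whose fixed lattice has rank at least four. In each case an invariant K\"ahler class, or stability condition, keeps $(-2)$-vectors out of the coinvariant lattice, and the embedding then comes from lattice theory.

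An abstract finite group of autoequivalences comes with no such invariant. Lattice theory alone cannot replace it: if $\Pic(S)=\rU\oplus\rE_8(-1)^2$, then every element of $W(\rE_8)\times W(\rE_8)$ is induced by an autoequivalence of $S^{[n]}$. For surfaces one can appeal to the topology of the stability manifold. This is done in Picard rank one in \cite{BB,FanLai}, and contractibility of Bridgeland's component in every rank is announced in \cite{FLL}. In higher dimensions we know of no comparable description, of either the stability manifold or $\Aut D^b(X)$.

Let $X$ be a complex projective manifold of $K3^{[n]}$-type, $n\ge 2$, and $G$ a finite subgroup of $\Aut D^b(X)$, or of its quotient by the double shift. Our main results (Theorem~\ref{theo:main}) are that
\begin{itemize}
\item if $n-1$ is squarefree, then $G$ has a normal subgroup that embeds in $\Co$ with fixed lattice of rank at least three, and the quotient lies in the product of a cyclic group, a dihedral group, and $(\bZ/2)^s$, with $s$ depending only on $n$;
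\item for every $n$, if $G$ is simple and nonabelian, then $G$ itself embeds in $\Co$ with fixed lattice of rank at least three.
\end{itemize}
These follow from a nonrealization statement (Theorem~\ref{theo:weyl}):
\begin{itemize}
\item under a mild bound on the rank, a nontrivial element of a finite Weyl group of the extended Mukai lattice is never induced by an autoequivalence of finite order.
\end{itemize}
For instance, no involution acts by reflection in a root. One may compare the nonrealization of Dehn twists on K3 manifolds in \cite{FarbLoo}.

The proof does not use stability conditions. We deform the kernel together with the complex structure and a $B$-field (Section~\ref{sect:deform}). If the autoequivalence fixes the class of a point, a general $B$-field shrinks the support of the kernel until it lies over the graph of an automorphism of a contraction of $X$ (Section~\ref{sect:point}). Simplifying a kernel by deforming it to a generic, nonalgebraic fiber is an idea of Huybrechts, Macr\`i and Stellari \cite{HMS}. A purity theorem, proved with the Frobenius of topological Hochschild homology, then removes whatever remains along the exceptional divisors (Section~\ref{sect:purity}). Section~\ref{sect:move} reduces the general case to this one, and Section~\ref{sect:trivial} treats cohomologically trivial autoequivalences. What we leave open is recorded in Section~\ref{sect:post}.

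\section{Lattice results}
\label{sect:lattices}

Fix $n\ge2$ and put
$$
\Lambda=\rU^4\oplus\rE_8(-1)^2\oplus\langle 2-2n\rangle .
$$
It has signature $(4,21)$, and its discriminant group $d(\Lambda)$ is cyclic of order $2n-2$. The {\em divisibility} of a vector $x$ of a lattice $L$ is the positive generator of $(x,L)$. For a prime $\ell$, let $\mathrm{rad}_\ell$ be the radical of the bilinear form on $\Lambda/\ell\Lambda$. It is a line if $\ell\mid 2n-2$ and zero otherwise. For an isometry $w$ of finite order, $\Lambda^w$ is the invariant lattice and $\Lambda_w$ its orthogonal complement; we use the same notation for finite groups.

\subsection*{Roots and Weyl elements}

\begin{defi}
A {\em root} is a vector of $\Lambda$ of square $-2$, required to have divisibility one if $n=2$. A {\em Weyl element} is a product, possibly empty, of reflections in roots spanning a negative definite lattice. A Weyl element $w$ is {\em admissible} if $\rk\Lambda_w\le19$, or if $\rk\Lambda_w=20$ and $n-1$ is squarefree.
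\end{defi}

In a finite reflection group, the pointwise stabilizer of a subspace is generated by reflections. So a Weyl element $w$ is a product of reflections in roots lying in $\Lambda_w$. The restriction for $n=2$ is needed. On the Hilbert square, tensoring with the sign character is an involution that acts, up to sign, by reflection in a $(-2)$-vector of divisibility two \cite[\S7]{Bec}.

\begin{lemm}
\label{lemm:two}
Let $L$ be an even lattice with discriminant group of order two and $L'\subset L$ a negative definite sublattice. Up to sign, $L'$ contains at most one $(-2)$-vector of divisibility two in $L$. Such a vector is orthogonal to the other $(-2)$-vectors of $L'$.
\end{lemm}

\begin{proof}
Let $u$ be such a vector and $u'\ne\pm u$ a $(-2)$-vector of $L'$. Then $(u,u')$ is even and $|(u,u')|<2$, so it vanishes. If $u'$ also had divisibility two, then $(u+u')/2$ would be a vector of $L$ of square $-1$.
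\end{proof}

\begin{lemm}
\label{lemm:iso}
If $w$ is admissible, then $\Lambda^w$ is indefinite of rank at least five. For every prime $\ell$ there is an isotropic $e_\ell\in\Lambda^w\otimes\bZ_\ell$ with $(e_\ell,\Lambda\otimes\bZ_\ell)=\bZ_\ell$.
\end{lemm}

\begin{proof}
The signature of $\Lambda^w$ is $(4,21-\rk\Lambda_w)$. If its rank is at least six, choose a primitive sublattice of $\Lambda^w\otimes\bZ_\ell$ of rank five whose reduction meets $\mathrm{rad}_\ell$ trivially. It contains a primitive isotropic vector, which will do.

Otherwise $n-1$ is squarefree. By Meyer's theorem there is a primitive isotropic $e\in\Lambda^w$. If its divisibility is $d$, then $e/d$ is an isotropic element of order $d$ in $d(\Lambda)$. Since $4(n-1)\mid a^2$ implies $2(n-1)\mid a$, we get $d=1$.
\end{proof}

\subsection*{Eichler's criterion}
If an even lattice contains $\rU^2$, then any two vectors of the same square and of divisibility one are related by a product of Eichler transvections. These have spinor norm one and act trivially on the discriminant group \cite[\S3]{GHS}. An even lattice of signature $(2,20)$ or $(2,21)$ contains $\rU^2$ if its discriminant group has at most three generators \cite[Cor.~1.13.5]{Nik}.

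\subsection*{Embedding in the Leech lattice}
The next argument is that of \cite{GHV,Huy16}, with one more positive and one more negative direction.

\begin{prop}
\label{prop:leech}
Let $\Gamma\subset\mathrm O(\Lambda)$ be a finite group acting trivially on $d(\Lambda)$. If $\Lambda_\Gamma$ is negative definite and has no $(-2)$-vectors, then $\Gamma$ embeds in $\Co$ with fixed lattice of rank $24-\rk\Lambda_\Gamma\ge3$.
\end{prop}

\begin{proof}
Put $L=\Lambda_\Gamma$ and $r=\rk L$. The action extends to a unimodular overlattice $\mathrm{II}_{5,21}$ of $\Lambda\oplus\langle2n-2\rangle$, with the same coinvariant lattice. Hence $\Gamma$ acts trivially on $d(L)$.

The complement of $L$ there has signature $(5,21-r)$. By \cite[Thm.~1.10.1]{Nik} there is an even lattice of signature $(1,25-r)$ with the same discriminant form, because the rank, the signature modulo $8$ and the sign of the determinant are unchanged. Gluing it to $L$ gives an action of $\Gamma$ on $\mathrm{II}_{1,25}$ with coinvariant lattice $L$.

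As $L$ has no $(-2)$-vectors, a general invariant vector of positive square is interior to a Weyl chamber. So $\Gamma$ preserves this chamber and fixes its Weyl vector $\varrho$. By \cite{Con}, $\varrho$ is isotropic and $\varrho^\perp/\varrho$ is the negative definite Leech lattice. It contains $L$ equivariantly, and $\Gamma$ fixes the complement.
\end{proof}

\section{Extended Mukai lattices and derived automorphisms}
\label{sect:mukai}

Let $X$ be of $K3^{[n]}$-type. Extend the Beauville--Bogomolov form to
$$
\widetilde\rH(X,\bQ)=\bQ\alpha\oplus\rH^2(X,\bQ)\oplus\bQ\beta,
$$
where $\alpha,\beta$ are isotropic, orthogonal to $\rH^2$, and $(\alpha,\beta)=-1$. We call $\beta$ the {\em point class}. The Looijenga--Lunts--Verbitsky algebra $\mathfrak{so}(\widetilde\rH(X,\bQ))$ acts on $\rH^*(X,\bQ)$. Cup product with $\lambda\in\rH^2$ corresponds to
$$
e_\lambda:\quad \alpha\mapsto\lambda,\qquad \mu\mapsto(\lambda,\mu)\beta,\qquad\beta\mapsto0 .
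$$
The operator $i(p-q)$ on $\rH^{p,q}$ corresponds to an infinitesimal rotation of the real period plane. The subalgebra generated by $\rH^2$ embeds equivariantly in $\mathrm{Sym}^n\widetilde\rH$, with $1\mapsto\alpha^n/n!$.

Let $\delta\in\rH^2(X,\bZ)$ have square $2-2n$ and divisibility $2n-2$; it is unique modulo $2\rH^2(X,\bZ)$. Following \cite{Bec}, put
$$
\Lambda_X=\exp(e_{\delta/2})\bigl(\bZ\alpha\oplus\rH^2(X,\bZ)\oplus\bZ\beta\bigr)\simeq\Lambda .
$$
This lattice is stable under $\exp(e_B)$ for integral $B$, and $\Lambda_X\cap\beta^\perp=\rH^2(X,\bZ)\oplus\bZ\beta$.

\begin{prop}[Taelman \cite{Tae}, Beckmann \cite{Bec}]
\label{prop:TB}
A derived equivalence $\Phi$ between projective manifolds of $K3^{[n]}$-type induces a Hodge isometry $\rho(\Phi):\Lambda_X\to\Lambda_Y$, compatibly with composition. The cohomological transform $\Phi^{\rH}$ intertwines the actions of the two Lie algebras via $\rho(\Phi)$. For $X=Y$ it acts on the subalgebra generated by $\rH^2$ as $\det(\rho(\Phi))^{n+1}\,\mathrm{Sym}^n\rho(\Phi)$.

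If $S$ is a K3 surface with $\rU\subset\Pic(S)$, then every Hodge isometry of $\Lambda_{S^{[n]}}$ of real spinor norm one, acting by $\pm1$ on the discriminant group, is induced by an autoequivalence.
\end{prop}

Call an autoequivalence {\em periodic} if some positive power of it is an even shift.

\begin{theo}
\label{theo:weyl}
Let $X$ be a projective manifold of $K3^{[n]}$-type and $\Phi$ a periodic autoequivalence. If $\rho(\Phi)$ is an admissible Weyl element, then $\Phi$ is an even shift.
\end{theo}

The proof occupies Sections~\ref{sect:deform}--\ref{sect:trivial}. We first draw the consequence for finite groups. Let $s=2$ if $n=2$; otherwise let $s-1$ be the number of primes dividing $n-1$.

\begin{theo}
\label{theo:main}
Let $X$ be a projective manifold of $K3^{[n]}$-type and $G\subset\Aut D^b(X)/\bZ[2]$ a finite subgroup. Then $G$ acts faithfully on $\Lambda_X$, and it has normal subgroups $N\subset G_0$ such that
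\begin{enumerate}
\item $G/G_0$ embeds in the product of a cyclic group, a dihedral group, and $(\bZ/2)^s$;
\item $G_0/N$ embeds in $\Co$ with fixed lattice of rank at least three;
\item $N$ is trivial if $n-1$ is squarefree; in general, every abelian subgroup of $N$ is cyclic.
\end{enumerate}
For every $n$, a nonabelian simple $G$ embeds in $\Co$ with fixed lattice of rank at least three.
\end{theo}

The pointwise stabilizers of sublattices of the Leech lattice are tabulated in \cite{HM290}. For example, the order of a nonabelian simple $G$ has no prime factor greater than $11$.

\begin{proof}
Faithfulness is the case $\rho(\Phi)=1$ of Theorem~\ref{theo:weyl}.

The group $G$ rotates the period plane. Being finite, it also preserves a positive plane orthogonal to the period plane. Let $\Pi$ be the sum of the two planes, and $L=\Lambda_X\cap\Pi^\perp$, which is negative definite. Let $G_0$ consist of the elements of determinant one acting trivially on $\Pi$ and on $d(\Lambda_X)$. For $n=2$ we also require them to fix the $(-2)$-vectors of divisibility two in $L$. The orthogonal group of $d(\Lambda)$ is elementary abelian, of rank equal to the number of primes dividing $n-1$. Together with Lemma~\ref{lemm:two}, this gives (1).

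Let $W$ be the Weyl group of the roots in $L$. It is normalized by $G$ and acts trivially on $d(\Lambda_X)$. Put $N=G_0\cap W$. The stabilizer $\Gamma$ of a Weyl chamber in $WG_0$ is isomorphic to $G_0/N$. It fixes $\Pi$ and the sum of the positive roots. For $n=2$ it also fixes the $(-2)$-vectors of divisibility two in $L$, by Lemma~\ref{lemm:two}. Thus $\Lambda_\Gamma$ has no $(-2)$-vectors, and Proposition~\ref{prop:leech} gives (2).

An element of $N$ has determinant one, so its coinvariant lattice has even rank, at most $20$. By Theorem~\ref{theo:weyl}, $N$ is trivial if $n-1$ is squarefree, and in general all its nontrivial elements have coinvariant rank exactly $20$. Suppose $(\bZ/p)^2\subset N$. A nontrivial character of this group is nontrivial on $p$ of its $p+1$ subgroups of order $p$, so $20(p+1)\le21p$. This is incompatible with $(p-1)\mid20$, and (3) follows.

If $G$ is simple and nonabelian, then $G=G_0$ by (1). It contains $(\bZ/2)^2$, by the theorems of Burnside and Brauer--Suzuki. So $N\ne G$, and $N$ is trivial.
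\end{proof}

\section{Deforming Fourier--Mukai kernels}
\label{sect:deform}

Let $\Phi$ be a periodic autoequivalence of $D^b(X)$, with kernel $K$ on $M=X\times X$. Subscripts $1,2$ on a class denote its pullbacks to $M$. Assume that $w=\rho(\Phi)$ fixes the symplectic form $\sigma_0$, normalized by $(\sigma_0,\bar\sigma_0)=1$. Let $\Omega$ be a small connected neighborhood of $\sigma_0$ in
$$
\{x\in(\Lambda_X^w\cap\beta^\perp)\otimes\bC:\ (x,x)=0,\ (x,\bar\sigma_0)=1\}.
$$
It is a complex manifold. Write $x=\sigma+c\beta$ with $\sigma\in\rH^2(X,\bC)$. To $x$ we attach the small deformation $X_x$ of $X$ with period $\sigma$, and the closed two-form $B_x=c\,\bar\sigma_0$ on the underlying smooth manifold. Then
$$
(B_x,\sigma)=c,\qquad x=\exp(e_{B_x})\sigma .
$$
The $X_x$ form a family $\cX\to\Omega$, with a gerbe given by the exponential of the $(0,2)$-part of $B_x$. On $\cX\times_\Omega\cX$ we use the gerbe defined by $B_{x,1}-B_{x,2}$.

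Call $x$ {\em algebraic} if $X_x$ is projective and $c=(B,\sigma)$ for some $B\in\rH^2(X,\bZ)$. Such a $B$ trivializes the gerbe on $X_x$.

\begin{prop}
\label{prop:deform}
After shrinking $\Omega$, the kernel $K$ extends to a twisted perfect complex $\cK$ on $\cX\times_\Omega\cX$. At an algebraic point $x$, the fiber $K_x$, untwisted by means of $B$, is the kernel of a periodic autoequivalence $\Phi_x$ of $D^b(X_x)$, and
\begin{equation}
\label{eq:conj}
\rho(\Phi_x)=\exp(-e_B)\,w\,\exp(e_B).
\end{equation}
If $\Phi^m\simeq[2j]$, then $\Phi_x^m\simeq[2j]$.
\end{prop}

\begin{proof}
This is a semiregularity argument \cite{BF}. Since the gerbes are not torsion, we give it in Chern--Weil form; compare \cite{BLM}.

{\em The Hodge condition.} Given $x$, choose a real class $B$ with $(B,\sigma)=c$. The real isometry $\exp(-e_B)w\exp(e_B)$ fixes $\sigma$, so it commutes with the rotations of the period plane of $X_x$. Hence $e^{-B}\Phi^{\rH}e^B$ preserves the grading of $\rH^*(X_x)$ by $p-q$. Therefore $\ch(K)e^{B_1-B_2}$ is a sum of $(k,k)$-classes. As $B_x-B\in F^1\rH^2(X_x)$, we obtain
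\begin{equation}
\label{eq:hodge}
\ch(K)\,e^{B_{x,1}-B_{x,2}}\in\bigoplus_kF^k\rH^{2k}(X_x\times X_x)\quad\text{for all }x\in\Omega .
\end{equation}

{\em Semiregularity.} Since $\Phi$ is an equivalence, $\Ext^*(K,K)\simeq\HH^*(X)$. Thus $\Ext^1(K,K)=0$. Each element of $\Ext^2(K,K)$ is the contraction of $\exp(\at K)$ with $\xi_1$, for a unique $\xi\in\bigoplus_{p+q=2}\rH^q(X,\wedge^pT_X)$ \cite[\S6]{Tod}. The semiregularity map $o\mapsto\operatorname{tr}(\exp(\at K)\,o)$ sends this element to the contraction of $\ch(K)$ with $\xi_1$, because contraction with a vector field is a derivation; see \cite[\S4]{BF}. The K\"unneth components of $\ch(K)$ span $\rH^*(X)$, and a nonzero $\xi$ does not annihilate $\sigma_0^n$. So the semiregularity map is injective.

{\em The equation.} Represent $K$ by a bounded complex of vector bundles $E^\bullet$. Let $I_x\subset A^*(M)$ be the differential ideal generated by the $(1,0)$-forms of $X_x\times X_x$. With a transversely holomorphic trivialization of $\cX$, it varies holomorphically in $x$. We seek a superconnection $\bA$, the sum of a connection on $E^\bullet$ and of terms in $A^i(\End^{1-i}E^\bullet)$, such that
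\begin{equation}
\label{eq:MC}
R:=\tfrac{i}{2\pi}\bA^2+B_{x,1}-B_{x,2}\equiv0\pmod{I_x}.
\end{equation}
Only $\bA$ modulo $I_x$ matters. Identifying $A^*(M)/I_x$ with $A^{0,*}(M)$, we have a holomorphic family of elliptic Maurer--Cartan equations, whose linearization at $\sigma_0$ computes $\Ext^*(K,K)$. Kuranishi's method (cf.\ \cite{Wei}) gives a holomorphic family of solutions over an analytic subspace of $\Omega$, through which every Artinian solution factors. It therefore suffices to solve \eqref{eq:MC} to all orders.

Let $\cO$ be an Artinian quotient of the local ring of $\Omega$, and $\mathfrak a\subset\cO$ an ideal killed by the maximal ideal. Lift a solution modulo $\mathfrak a$ arbitrarily. Then $R=R'+o$, where $R'\equiv0\pmod I$ and $o\in\mathfrak a\otimes A^{0,*}(\End E^\bullet)$. By the Bianchi identity $o$ is a cocycle, and it represents the obstruction. Modulo $I^2$ and the maximal ideal, $R'$ represents a nonzero multiple of the Atiyah class. Now
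$$
\str(R^{k+1})\equiv(k+1)\str(R'^{\,k}o)\pmod{I^{k+1}} .
$$
By Chern--Weil theory, the left side represents $(k+1)!$ times the degree $2k+2$ part of \eqref{eq:hodge}. So it vanishes in
$$
\rH^{2k+2}\bigl((A^*(M)\otimes\cO)/I^{k+1}\bigr)=\bigl(\rH^{2k+2}(M,\bC)\otimes\cO\bigr)/F^{k+1}.
$$
By Hodge--de Rham degeneration this module is free, and $\mathfrak a\otimes\rH^{k+2}(M,\Omega^k_M)$ injects into it. Thus all components of the semiregularity map kill $o$, and the obstruction vanishes.

{\em Conclusion.} Add to the solution the $\bar\partial$-operator of $\Omega$. Locally on the total space, the $(0,2)$-part of $B_{x,1}-B_{x,2}$ is $\bar\partial$-exact. Correcting by a primitive gives a flat $\bar\partial$-superconnection, hence a perfect complex \cite{Blo,BSW}. These local complexes glue up to the gerbe and define $\cK$.

Suppose $\Phi^m\simeq[2j]$. The $m$-fold convolution of $\cK$ and the complex $\cO_\Delta[2j]$ are two twisted deformations of the same object. As $\HH^1(X)=0$, they are isomorphic near $\sigma_0$.

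At an algebraic point, a smooth line bundle $\cL$ with $c_1(\cL)=B$ has a connection whose Chern form is $B_x$ modulo $I_x$. Tensoring with $\cL\boxtimes\cL^{-1}$ untwists $K_x$. The result is algebraic by GAGA, and has Chern character $\ch(K)e^{B_1-B_2}$. This gives \eqref{eq:conj}.
\end{proof}

\section{Purity for autoequivalences of finite order}
\label{sect:purity}

A spherical twist along a $(-2)$-curve is the identity away from the curve. We show that an autoequivalence of finite order cannot behave in this way. For surface singularities of type $A$ the local autoequivalences are studied in \cite{IU}; our argument requires no description of them.

\begin{theo}
\label{theo:purity}
Let $\pi:X\to\bar X$ be a birational morphism of normal complex projective varieties, where $X$ is smooth with trivial canonical bundle. Let $\Psi$ be an autoequivalence of $D^b(X)$ of finite order. Assume that its kernel $K$ is supported on $X\times_{\bar X}X$, and is isomorphic to $\cO_\Delta$ over the smooth locus of $\bar X$. Then $K\simeq\cO_\Delta$ over a neighborhood of each codimension two point of $\bar X$.
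\end{theo}

Here $\bar X$ has canonical Gorenstein singularities, and $\pi$ is an isomorphism over the smooth locus. The proof combines the noncommutative Frobenius, as used in \cite{Kal17,Mat}, with the familiar fact that Frobenius increases pole orders in the local cohomology of a quotient singularity.

\begin{lemm}
\label{lemm:frob}
Let $\kappa$ be a finite field of characteristic $\ell$. There is a map of spectra $F:\THH(\cD)\to\HC(\cD/\kappa)$, natural in the $\kappa$-linear dg category $\cD$, with the following property. If $U$ is a smooth separated $\kappa$-scheme covered by two affine opens and $\cD=\Perf(U)$, then $\pi_{-1}F$ is the Frobenius of $\rH^1(U,\cO_U)$.
\end{lemm}

\begin{proof}
We have $\HH^{tC_\ell}\simeq\HP\otimes_{\kappa^{tS^1}}\kappa^{tC_\ell}$ \cite[\S IV.4]{NS}, and $\kappa^{tC_\ell}$ is free over $\kappa^{tS^1}$ on $1$ and a class of degree $-1$. So $\HP$ is a natural retract of $\HH^{tC_\ell}$. Let $F$ be the composition
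$$
\THH\longrightarrow\THH^{tC_\ell}\longrightarrow\HH^{tC_\ell}\longrightarrow\HP\longrightarrow\HC,
$$
where the first map is the cyclotomic Frobenius.

For a commutative $\kappa$-algebra $A$, the source and target are connective with $\pi_0=A$. We may compute $\pi_0F$ after applying the circle-equivariant map $\HH(A)\to A$. The resulting map $A\to A^{tC_\ell}$ is the Tate-valued Frobenius \cite[\S\S IV.1--IV.2]{NS}, so $\pi_0F(a)=a^\ell$. The claim for $U$ follows by Mayer--Vietoris.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:purity}]
{\em Step 1: a group action.} Suppose $\Psi^m\simeq\mathrm{id}$. Hochschild cohomology of a smooth variety vanishes in negative degrees. So the only obstruction to a coherent action of $\bZ/m$ on $\Perf(X)$ lies in $\rH^3(\bZ/m,\bC^*)$, and it dies on $G=\bZ/m^2$. Thus $G$ acts, with a generator acting by $\Psi$. By the hypothesis on supports, the action restricts over every open subset of $\bar X$.

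Over the smooth locus the action is trivial, because units there are constant and $\rH^2(G,\bC^*)=0$. Let $\eta:\cO_\Delta\to K$ be the resulting isomorphism over the smooth locus; its $|G|$-th convolution power is the identity. It suffices to extend $\eta$, as a morphism, over a given singular point $\xi$ of codimension two. Indeed, the $|G|$-th power of the extension is still the identity, and it factors through $\eta$. So $\cO_\Delta$ is a summand of $K$, whose endomorphism ring is a domain.

{\em Step 2: reduction to a surface.} Let $\operatorname{Spec}A$ be an affine neighborhood of $\xi$. The group $G$ acts trivially on $\HH^0(\pi^{-1}\operatorname{Spec}A)=A$, since it does so generically. As there is no negative Hochschild cohomology, the action is $A$-linear.

Choose $t_1,\dots,t_r\in A$ giving a transcendence basis of the residue field of $\xi$. Base change from $\bC[t_1,\dots,t_r]$ to an algebraic closure $k$ of its fraction field, and shrink. This does not affect whether $\eta$ extends. We obtain
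\begin{itemize}
\item an affine surface $V$ over $k$ with a single Du Val point $\xi$, such that $U=V\setminus\xi$ is covered by two affine opens;
\item its minimal resolution $Y$, with exceptional curve $E$ and trivial canonical bundle;
\item a $k$-linear action of $G$ on $\Perf(Y)$, trivialized over $U$, by perfect kernels $K_g$ supported on $Y\times_VY$.
\end{itemize}

{\em Step 3: duality.} Put $\cP=\Delta^!K$, so that $\eta\in\rH^0(U,\cP)$. The obstruction to extending $\eta$ is $\partial\eta\in\rH^1_E(Y,\cP)$. The inverse kernel $K^{-1}$ is the transpose of $K^\vee[2]$, so $\cP^\vee\simeq\Delta^*K^{-1}$. By local duality, $\partial\eta$ vanishes if it pairs to zero with every $y\in\rH^1(Y,\cP^\vee)$. This pairing is computed by $\partial(\eta\cdot y|_U)\in\rH^2_E(Y,\cO_Y)$. Hence it suffices to show that
$$
\theta:=y|_U\in\rH^1(U,\Delta^*\cO_\Delta)=\rH^1(U,\cO_U)
$$
is zero for every $y$.

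Let $\cD=\Perf(Y)\rtimes G$ be the crossed product. It is a smooth dg category, and
$$
\HH_j(\cD)=\bigoplus_{g\in G}\rH^{-j}(Y,\Delta^*K_g)_G .
$$
The trivialization over $U$ defines a functor $\cD\to\Perf(U)$, which takes the class of $y$ in $\HH_{-1}(\cD)$ to $\theta$.

For $j<0$, the groups $\rH^{-j}(Y,\Delta^*K_g)$ are finitely generated $\cO(V)$-modules supported at $\xi$, and they vanish for $j\ll0$. {\em Since $G$ is finite}, $\bigoplus_{j<0}\HH_j(\cD)$ is finite dimensional. So is $\bigoplus_{j<0}\HC_j(\cD)$.

{\em Step 4: reduction modulo $\ell$.} The action and its trivialization are specified by finitely many kernels, isomorphisms and identities. Spread them out, together with $y$, over a subring $R\subset k$ that is smooth over $\bZ[1/m]$. The reasoning above shows that $\bigoplus_{j<0}\HC_j(\cD_R/R)$ is a finite $R$-module, which we may assume to be free. Then
$$
\HC_{-1}(\cD_\kappa/\kappa)=\HC_{-1}(\cD_R/R)\otimes\kappa
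$$
for every finite residue field $\kappa$ of $R$. Let $\theta_1,\dots,\theta_q\in\rH^1(U_R,\cO)$ be the images of a basis of $\HC_{-1}(\cD_R/R)$.

We claim that $y_\kappa$ lifts to $\THH_{-1}(\cD_\kappa)$ when $\ell=\operatorname{char}\kappa$ is large. Lift $R\to\kappa$ to the Witt ring $O$ of $\kappa$. By B\"okstedt's computation, $\THH(O)/\ell\to\kappa$ is an isomorphism on homotopy in degrees below $2\ell-1$. The diagonal bimodule of $\cD_R$ is a retract of a finite extension of shifts of free bimodules, and the morphism complexes of $\cD_R$ are cohomologically bounded. It follows that
$$
\THH(\cD_O)/\ell\longrightarrow\HH(\cD_\kappa/\kappa)
$$
is an isomorphism in degrees below $2\ell-C$, with $C$ independent of $\kappa$; compare \cite{Mat}. This map factors through $\THH(\cD_\kappa)$, which proves the claim.

Apply Lemma~\ref{lemm:frob} to such a lift and to the functor $\cD_\kappa\to\Perf(U_\kappa)$. We find that
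\begin{equation}
\label{eq:span}
\mathrm{Frob}(\theta_\kappa)\in\kappa\,\theta_{1,\kappa}+\dots+\kappa\,\theta_{q,\kappa}\qquad\text{for all large }\ell .
\end{equation}

A Du Val point is \'etale locally a quotient of a smooth point, with coordinates $u,v$, by a finite group. Pullback therefore gives an injection
$$
\rH^1(U,\cO_U)=\rH^2_\xi(V,\cO_V)\hookrightarrow\bigoplus_{a,b>0}k\,u^{-a}v^{-b},
$$
which we may also assume to be defined over $R$. Frobenius multiplies the exponents by $\ell$, while the exponents occurring in the $\theta_i$ are bounded. If $\theta\ne0$, this contradicts \eqref{eq:span} for a residue field of large characteristic in which a coefficient of $\theta$ is nonzero.
\end{proof}

\section{Autoequivalences fixing the point class}
\label{sect:point}

We keep the notation of Section~\ref{sect:deform}, and assume in addition that $w(\beta)=\beta$ and that $\Lambda_w$ is negative definite. Then $\Lambda_w\subset\beta^\perp$ injects into $\beta^\perp/\beta=\rH^2(X,\bZ)$. We write $\bar r$ for the image of $r$, and $\bar w$ for the induced isometry of $\rH^2$. Put
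$$
J=\Lambda_X^w\cap\rH^2(X,\bZ).
$$
This is the orthogonal complement of the image of $\Lambda_w$, so it has three positive directions. Now $\Omega$ consists of pairs $(\sigma,c)$, where $\sigma$ is a period in $J\otimes\bC$ and $c$ is an {\em arbitrary} small number. For $B\in J$, the operator $e_B$ commutes with $w$.

\begin{prop}
\label{prop:support}
There are an algebraic point $x\in\Omega$ with $\rho(\Phi_x)=w$, a birational contraction $\pi:X_x\to\bar X$ defined by a nef and big class $h\in J$, and an automorphism $\bar f$ of $\bar X$, such that
$$
\supp K_x\subset\{(a,b):\pi(b)=\bar f(\pi(a))\}.
$$
Over the smooth locus of $\bar X$, the kernel $K_x$ is a shift of a line bundle on the graph of $\bar f$. If $w=1$, then $\pi$ is an isomorphism.
\end{prop}

\begin{proof}
{\em Step 1: a general $B$-field.} Call $\sigma$ general if it lies in no proper rational subspace of $J\otimes\bC$, and its real plane $P_\sigma$ contains no nonzero rational vector. Such periods are dense. The first condition gives $\Pic(X_x)=J^\perp$. The second says that $(J,\sigma)$ is dense in $\bC$.

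Fix a general $\sigma$ and a K\"ahler class $\omega$ on $X_x\times X_x$; this manifold does not depend on $c$. Let $g:\widetilde D\to D$ resolve an irreducible subvariety $D\subset\supp K_x$, of dimension $d$. Some cohomology sheaf of $K_x$ pulls back to a twisted sheaf of positive rank on $\widetilde D$. Its determinant shows that the gerbe is torsion on $\widetilde D$. So, with $\tau=\sigma_1-\sigma_2$, there is a $\gamma\in\rH^2(\widetilde D,\bQ)$ with
$$
\gamma^{0,2}=\frac{c}{(\sigma,\bar\sigma)}\,g^*\bar\tau .
$$
If $g^*\tau\neq0$, then $d\ge2$ and $\int_D\tau\bar\tau\omega^{d-2}>0$. Moreover,
$$
\frac{c}{(\sigma,\bar\sigma)}\int_M[D]\,\tau\bar\tau\,\omega^{d-2}=\int_Mg_*(\gamma)\,\tau\,\omega^{d-2}.
$$
The classes $[D]$ and $g_*\gamma$ are rational, so this confines $c$ to a countable set. For all other $c$ we have $g^*\tau=0$ for every $D$. The kernel of the map $\mu\mapsto g^*(\mu_1-\mu_2)$ on $J\otimes\bC$ is then a rational subspace containing $\sigma$, so it is everything.

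Now resolve the irreducible components of $\supp\cK$. Over the complement $\Omega^\circ$ of a proper analytic subset of $\Omega$, they give smooth proper families whose fibers are resolutions of subvarieties covering $\supp K_x$. The restriction of $\mu_1-\mu_2$ to these fibers is a flat section that vanishes at some point of $\Omega^\circ$. Hence, for every $x\in\Omega^\circ$ with $X_x$ projective,
\begin{equation}
\label{eq:curves}
\mu_1\cdot C=\mu_2\cdot C\qquad\text{for all }\mu\in J\text{ and all curves }C\subset\supp K_x .
\end{equation}

{\em Step 2: return to an algebraic point.} By density, we can choose a general $\sigma$ and $B\in J$ with $(\sigma,(B,\sigma))\in\Omega^\circ$. The same inclusion then holds for all nearby periods $\sigma'$.

The K\"ahler cone of a manifold of $K3^{[n]}$-type is a chamber of the positive cone. The chambers are cut out by walls orthogonal to certain integral $(1,1)$-classes, whose squares are negative and bounded in terms of $n$ \cite{BHT,Mon15}. Take $h_0\in J\otimes\bR$ in the positive cone for the period $\sigma$. Hyperplanes orthogonal to classes of bounded square form a locally finite family in the space of positive three-spaces. So a class of this kind that is orthogonal to a three-space near $P_\sigma\oplus\bR h_0$ is orthogonal to $\sigma$, and lies in $J^\perp$.

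For the period $\sigma$ all walls contain $h_0$, so there are K\"ahler classes arbitrarily close to $h_0$. Choose $h\in J\otimes\bQ$ near $h_0$ and $\sigma'\in(J\otimes\bC)\cap h^\perp$ near $\sigma$, so close that $\sigma'$ also has a K\"ahler class $\kappa$ near $h_0$. A wall meeting the segment from $\kappa$ to $h$ is defined by a class in $J^\perp$, so it meets the segment only at $h$. Thus $h$ is nef, and it is ample if $J^\perp=0$.

Put $x=(\sigma',(B,\sigma'))$. Since $(h,h)>0$, the manifold $X_x$ is projective and $h$ is big. So $x$ is algebraic, and $\rho(\Phi_x)=w$ by \eqref{eq:conj}. Rescale $h$ to be integral. The basepoint-free theorem gives $\pi:X_x\to\bar X$, with $\bar X$ normal.

{\em Step 3: the support.} For a point $a$, the object $\Phi_x(\cO_a)$ is simple, so its support is connected and nonempty. Thus $\supp K_x$ has connected fibers over the first factor, and hence over $\bar X$. By \eqref{eq:curves} with $\mu=h$, the second projection to $\bar X$ contracts each of these fibers. The same holds with the factors exchanged. So the image of $\supp K_x$ in $\bar X\times\bar X$ projects bijectively to both factors. By Zariski's main theorem, it is the graph of an automorphism $\bar f$.

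For $a$ over the smooth locus, $\Phi_x(\cO_a)$ is supported at one point. It is therefore a shift of a skyscraper sheaf, and the description of $K_x$ follows \cite[Lem.~4.5, Cor.~5.23, Cor.~6.14]{HuyFM}.
\end{proof}

\begin{prop}
\label{prop:point}
Let $\Phi$ be periodic. If $w=\rho(\Phi)$ is a Weyl element fixing $\beta$, then $w=1$.
\end{prop}

\begin{proof}
A negative definite Hodge substructure has type $(1,1)$, so $w$ fixes $\sigma_0$. Replace $(X,\Phi)$ by the pair $(X_x,\Phi_x)$ of Proposition~\ref{prop:support}. Let $\Psi$ be the shift of $\Phi$ whose kernel $K$ is a line bundle $\cL$ on the graph over the smooth locus $U$. Then $\Psi$ has finite order. Let $f$ be the birational self-map of $X$ induced by $\bar f$. We show that $f$ and $\cL$ are trivial, and then apply purity.

{\em Exceptional divisors.} The contraction $\pi$ is semismall \cite{Kal06}. Hence $\dim\supp K=2n$, and each prime exceptional divisor lies over a component $Z$ of the singular locus of codimension two. Let $Q_Z\subset\rH^2(X,\bZ)$ be generated by the exceptional divisors over $Z$.

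The general fiber over $Z$ is an ADE configuration of curves, and the divisors over $Z$ correspond to the monodromy orbits of these curves. For such a divisor $E$, the functional $-2(E,\cdot)/(E,E)$ is the degree on one of its curves, or on a pair of homologous ones \cite[\S3]{Mar}. It follows that the $Q_Z$ are mutually orthogonal. Also, the numbers $2(E,E')/(E,E)$ for the divisors over $Z$ form the Cartan matrix of the ADE diagram, folded by the monodromy. Put $Q=\bigoplus Q_Z$. It is even and negative definite.

Let $r\in\Lambda_w$ be a root. Then $\bar r$ is a $(-2)$-class in $\Pic(X)$ orthogonal to $h$. By \cite[Thm.~1.11]{Mar}, one of $\pm\bar r$ is effective, unless $n=2$ and $\bar r$ has divisibility two in $\rH^2(X,\bZ)$. An effective divisor orthogonal to $h$ is exceptional. So, apart from that case, $\bar r\in Q$; having square $-2$, it lies in a single $Q_Z$.

In the remaining case, one of $\pm2\bar r$ is effective, so $2\bar r\in Q$. All prime exceptional divisors are then multiples of $(-2)$-classes \cite[Thm.~1.2]{Mar}. By Lemma~\ref{lemm:two}, $\bar r$ is proportional to one of them and orthogonal to the others, so the corresponding $Q_Z$ has rank one. Moreover $(\alpha,r)$ is even. Indeed, $(\alpha+\delta/2,r)$ is odd, because $r$ has divisibility one in $\Lambda_X$; and $(\delta/2,\bar r)$ is odd, because $\bar r\equiv\delta\pmod2$.

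In all cases, $(y,r)\,\bar r\in Q$ for every $y\in\bZ\alpha\oplus\rH^2(X,\bZ)\oplus\bZ\beta$. Since $w$ is a product of reflections in roots of $\Lambda_w$, we conclude that
\begin{equation}
\label{eq:lambda}
w(\alpha)\equiv\alpha+\lambda\pmod{\bZ\beta},\qquad\lambda\in Q .
\end{equation}
We also see that $\bar w$ preserves each $Q_Z\otimes\bQ$ and fixes $Q^\perp$.

{\em The action on $\rH^2$.} By Proposition~\ref{prop:TB},
$$
\Psi^{\rH}(1)=e^\lambda,\qquad\Psi^{\rH}(\mu)=\bar w(\mu)\,e^\lambda\quad(\mu\in\rH^2);
$$
the sign is fixed because $\Psi(\cO_X)$ has rank one. On the other hand, the term of lowest degree in $\ch(K)$ is a $2n$-dimensional cycle. It is the graph of $f$ plus an integral combination of components $\Theta$ of $\supp K$ lying over the singular locus.

Such a $\Theta$ acts by zero on $\rH^2$, unless its second projection is a divisor $E$. In that case it acts by $\mu\mapsto(\mu\cdot C)E$, where $C$ is a general fiber of $\Theta\to E$. Therefore
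\begin{equation}
\label{eq:cycle}
\bar w(\mu)=f_*\mu+\sum_E(\mu\cdot\gamma_E)\,E ,
\end{equation}
where $\gamma_E$ is an integral one-cycle in the fiber of $\pi$ over a general point of $\bar f^{-1}(\pi(E))$.

{\em The map $f$ is the identity.} By \eqref{eq:cycle}, $\bar w$ maps $Q_Z$ to $Q_{\bar f(Z)}$. Hence $\bar f(Z)=Z$, and $f$ induces an automorphism of the Dynkin diagram of $Q_Z$.

Suppose this automorphism is nontrivial. Properly folded diagrams have no symmetries, so the diagram is the ADE diagram itself, of rank at least two. Let $\mu\in Q_Z\otimes\bQ$ be a weight, that is, a class of integral degree on the curves of the general fiber. Then $\bar w\mu-f_*\mu\in Q_Z$, by \eqref{eq:cycle}. As $Q_Z$ is even, $(\mu,Q_Z)\subset\bZ$. So each of our reflections changes a weight by an element of $Q_Z$, and $\bar w\mu-\mu\in Q_Z$. Thus $f$ acts trivially on the weight lattice modulo the root lattice. No nontrivial automorphism of a connected ADE diagram does so.

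Hence $f_*$ fixes $Q$. It fixes $Q^\perp$ by \eqref{eq:cycle}. So $f$ is an automorphism acting trivially on $\rH^2$, and it is the identity \cite[Prop.~10]{Bea}, \cite[Thm.~2.1]{HT13}.

{\em Conclusion.} As $\dim\supp K=2n$, the transform $\Psi^{\rH}$ does not lower degrees, so $c_1(\Psi(\cO_X))=\lambda$. By \eqref{eq:lambda}, $\det\Psi(\cO_X)$ is trivial on $U$, where it equals $\cL$. Theorem~\ref{theo:purity} now applies to $\Psi$. It shows that no component $\Theta$ dominates any $Z$. Then \eqref{eq:cycle} gives $\bar w=1$, whence $\Lambda_w=0$.
\end{proof}

\section{Changing the point class}
\label{sect:move}

Fix an admissible Weyl element $w\in\mathrm O(\Lambda)$. A {\em model} of $w$ consists of a projective manifold $X$ of $K3^{[n]}$-type, a periodic autoequivalence $\Phi$, and an isometry $\Lambda_X\simeq\Lambda$ identifying $\rho(\Phi)$ with $w$. Its period plane $P$ lies in $\Lambda^w\otimes\bR$, and its point class is a vector $\beta\in\Lambda$.

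There are two ways of producing new models. First, an algebraic point $x$ gives one by Proposition~\ref{prop:deform}. After identifying the lattices by $\exp(e_B)$, it has period $x$ and the same point class. Second, conjugating $\Phi$ by a derived equivalence keeps the period and changes the point class. We alternate the two.

\begin{lemm}
\label{lemm:step}
Suppose $w$ has a model with point class $\beta$, and let $\Lambda'$ be either $\Lambda$ or $\Lambda^w$. For each prime $\ell\mid2n-2$, let $b_\ell\in\Lambda'\otimes\bZ_\ell$ be isotropic, with $(b_\ell,\beta)$ a unit. Then $w$ has a model whose point class lies in $\Lambda'$ and is congruent modulo $\ell$ to a unit multiple of $b_\ell$, for each such $\ell$.
\end{lemm}

\begin{proof}
{\em The new point class.} The lattice $L=\Lambda^w\cap\beta^\perp$ has rank at least four, and $P\subset L_\bR$. The space $\Lambda'_\bR\cap P^\perp$ is nondegenerate and indefinite, so it is spanned by isotropic vectors. It contains $L_\bR\cap P^\perp\ne0$. Hence it contains an isotropic vector $e_\infty$ that is not orthogonal to $L$.

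The quadric of isotropic lines in $\Lambda'_\bQ$ has a rational point, by Lemma~\ref{lemm:iso} and Meyer's theorem, so it satisfies weak approximation. Choose a primitive isotropic $e\in\Lambda'$ whose line is close to those of $e_\infty$ and of the $b_\ell$. Then $(e,\beta)$ is prime to $2n-2$, and in particular nonzero. The primitive lattice $L'=L\cap e^\perp$ has rank at least three, and $L'_\bR$ contains planes close to $P$.

{\em The new period.} We claim there is a primitive $T\subset L'$ of rank two, with $T_\bR$ close to $P$, such that the maps
\begin{equation}
\label{eq:surj}
\Lambda\to(T\oplus\bZ\beta)^*,\qquad\Lambda\to(T\oplus\bZ e)^*
\end{equation}
are surjective. This means that, for every prime $\ell$, the plane $T/\ell T$ meets both $\mathrm{rad}_\ell+\langle\beta\rangle$ and $\mathrm{rad}_\ell+\langle e\rangle$ trivially.

If $\ell\nmid(e,\beta)$, these two spaces meet $L'/\ell L'$ inside $\mathrm{rad}_\ell$, as one sees by pairing with $e$ and with $\beta$. If $\ell\mid(e,\beta)$, then $\mathrm{rad}_\ell=0$. So there is a condition at only finitely many primes, and at each of them the plane must avoid at most two lines. This is possible in a space of dimension at least three. Weak approximation on the Grassmannian gives $T$.

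Let $x\in\Omega\cap T_\bC$. The image $\bar T$ of $T$ in $\rH^2(X,\bZ)$ is the transcendental lattice of $X_x$, which is therefore projective. By \eqref{eq:surj}, the map $\rH^2(X,\bZ)\to\bar T^*$ is surjective. Hence $T=\exp(e_B)\bar T$ for some integral $B$, and $x$ is algebraic. We obtain a model with point class $\beta$ and transcendental lattice $T$.

{\em The equivalence.} Write $\rH^2(X_x,\bZ)=v^\perp$ in Markman's unimodular lattice of rank $24$. Take a vector pairing to $1$ with $v$. Since $v^\perp\to\bar T^*$ is surjective, we can correct it to lie in $\bar T^\perp$. So $v$ has divisibility one in $\bar T^\perp$. By Eichler's criterion, some isotropic vector of $\bar T^\perp$ pairs to $-1$ with $v$. By \cite[Prop.~5]{Add}, this means that $X_x$ is birational to a Hilbert scheme $S^{[n]}$. Here $S$ has Picard rank $20$, so $\rU\subset\Pic(S)$.

Birational projective manifolds of $K3^{[n]}$-type are derived equivalent \cite{MSYZ}. This gives a model on $S^{[n]}$, with transcendental lattice $T$ and some point class $\beta'$. The vector $\beta'$ has divisibility one in $T^\perp\subset\Lambda$, because $\delta$ is algebraic on $S^{[n]}$. So does $e$, by \eqref{eq:surj}. A product of Eichler transvections of $T^\perp$ takes $e$ to $\beta'$. Extended by the identity on $T$, it is induced by an autoequivalence (Proposition~\ref{prop:TB}). Conjugating by this autoequivalence gives a model with point class $e$.
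\end{proof}

\begin{prop}
\label{prop:move}
An admissible Weyl element that has a model is trivial.
\end{prop}

\begin{proof}
Let $\beta$ be the point class of a model. For $\ell\mid2n-2$, take $e_\ell$ as in Lemma~\ref{lemm:iso}, and choose $y\in\Lambda\otimes\bZ_\ell$ such that $(y,\beta)$ and $(y,e_\ell)$ are units. The orthogonal complement of $y,\beta,e_\ell$ has an even unimodular summand of rank at least $18$, so it contains $\rU\otimes\bZ_\ell$. Adding to $y$ a vector of square $-(y,y)$ from this plane, we get an isotropic $b_\ell$ that pairs to a unit with both $\beta$ and $e_\ell$.

Apply Lemma~\ref{lemm:step} to $\Lambda$ and the $b_\ell$. The new point class pairs to a unit with each $e_\ell$, so we can apply the lemma again, to $\Lambda^w$ and the $e_\ell$. The resulting point class is fixed by $w$, and Proposition~\ref{prop:point} gives $w=1$.
\end{proof}

\section{Cohomologically trivial autoequivalences}
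\label{sect:trivial}

In view of Proposition~\ref{prop:move}, the following completes the proof of Theorem~\ref{theo:weyl}.

\begin{prop}
A periodic autoequivalence $\Phi$ with $\rho(\Phi)=1$ is an even shift.
\end{prop}

\begin{proof}
Here $J=\rH^2(X,\bZ)$. Let $\Sigma\subset\Omega$ be the closed analytic set over which the first projection $\supp K_x\to X_x$ is not finite. At an algebraic point outside $\Sigma$, the functor $\Phi_x$ is composed of an automorphism, a line bundle and a shift. Since $\rho(\Phi_x)=1$, it is an even shift. Proposition~\ref{prop:support} provides such a point, so $\Sigma\ne\Omega$. After an even shift we may assume that $\Phi^m\simeq\mathrm{id}$; then $\Phi_x\simeq\mathrm{id}$ at all algebraic points outside $\Sigma$. We must show that $\sigma_0\notin\Sigma$.

Given an algebraic point $x$ with class $B$, and an ample class $h$ on $X_x$, consider the germ at $x$ of
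$$
\Omega_{B,h}=\{(\sigma,c):\ c=(B,\sigma),\ (h,\sigma)=0\}.
$$
It is smooth and consists of algebraic points. We claim that {\em if $x\in\Sigma$, then this germ lies in $\Sigma$}.

Otherwise, take a disc in the germ meeting $\Sigma$ only at $x$, and complete at $x$. We obtain a smooth projective scheme $\cX$ over $R=\bC[[t]]$, with an autoequivalence of finite order that is the identity on the generic fiber. As in Section~\ref{sect:purity}, it generates an action of $G=\bZ/m^2$, by kernels $K_g$. After adjoining a root of $t$, the action on the generic fiber is trivialized by isomorphisms $\eta_g:\cO_\Delta\to K_g$.

The category $\cD=\Perf(\cX)\rtimes G$ is smooth and proper over $R$. Its generic fiber is Morita equivalent to a product of copies of $\Perf(\cX_{\bC((t))})$, indexed by the characters of $G$. By \cite{Kal17,Mat}, the module $\HH_*(\cD/R)$ is free and the Hodge--de Rham spectral sequence degenerates. So the top group
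$$
\HH_{2n}(\cD/R)\simeq\bigoplus_{g\in G}\Hom(\cO_\Delta,K_g)^G
$$
is a direct summand of the free module $\HP_{2n}(\cD/R)$.

The latter carries the Gauss--Manin connection \cite{Get}. The projector onto the factor of the trivial character is induced by a functor on the generic fiber, so it is horizontal. A horizontal section of a connection without poles has no pole. Hence this projector preserves $\HP_{2n}(\cD/R)$, and therefore $\HH_{2n}(\cD/R)$. It sends the identity of $\cO_\Delta$ to $|G|^{-1}\sum_g\eta_g$. So the $\eta_g$ extend over $R$. As in Step 1 of the proof of Theorem~\ref{theo:purity}, the extensions are isomorphisms. Thus $x\notin\Sigma$, which proves the claim.

Suppose now that $\sigma_0\in\Sigma$. By the claim and the density of Noether--Lefschetz loci, $\Sigma$ contains an algebraic point $x$ with $c=0$ and Picard rank at least two. At $x$ the claim applies to every $B\in\Pic(X_x)$ and every ample $h$. For independent $h',h''\in\Pic(X_x)$, the functions $(h',\sigma)$, $(h'',\sigma)$, $c$ define a submersion to $\bC^3$ near $x$. The germs $\Omega_{B,h}$, with $B$ and $h$ in the span of $h'$ and $h''$, are the preimages of a Zariski dense set of lines through the origin. Hence $\Sigma=\Omega$, a contradiction.
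\end{proof}

\section{Postscript on surfaces and remaining questions}
\label{sect:post}

Hilbert schemes do carry information back to surfaces, in the spirit of the question closing \cite{HT}. For a projective K3 surface $S$, the group $\Aut D^b(S)$ embeds in $\Aut D^b(S^{[3]})$ \cite{Plo}. It acts on $\Lambda_{S^{[3]}}=\widetilde\rH(S,\bZ)\oplus\langle-4\rangle$ through the first summand \cite[\S7]{Bec}. A negative definite coinvariant lattice then has rank at most $20$. So the proof of Theorem~\ref{theo:main} applies to any finite group of autoequivalences of $S$ fixing a positive four-space pointwise, and embeds it in $\Co$ with fixed lattice of rank at least four. No stability condition enters.

Three points are not settled here.
\begin{itemize}
\item Every subgroup of $\Co$ with fixed lattice of rank at least four occurs for each $n$, by \cite{Huy16} and \cite{Plo}. We do not discuss the realization of those whose fixed lattice has rank exactly three.
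\item The embedding in Theorem~\ref{theo:main} is obtained after correcting the action by a Weyl group. We do not prove that the coinvariant lattice of $G_0$ itself is free of roots.
\item When $n-1$ is not squarefree we have not excluded the subgroup $N$. The hypothesis is needed only for Lemma~\ref{lemm:iso}: an invariant lattice of rank five might contain no isotropic vector of divisibility one.
\end{itemize}

\begin{thebibliography}{MSYZ}

\bibitem[Add]{Add} N. Addington, {\em On two rationality conjectures for cubic fourfolds}, Math. Res. Lett. 23 (2016).

\bibitem[BLM]{BLM} R. Bandiera, E. Lepri, M. Manetti, {\em $L_\infty$ liftings of semiregularity maps via Chern--Simons classes}, Adv. Math. 435 (2023).

\bibitem[BB]{BB} A. Bayer, T. Bridgeland, {\em Derived automorphism groups of K3 surfaces of Picard rank 1}, Duke Math. J. 166 (2017).

\bibitem[BHT]{BHT} A. Bayer, B. Hassett, Yu. Tschinkel, {\em Mori cones of holomorphic symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

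\bibitem[Bea]{Bea} A. Beauville, {\em Some remarks on K\"ahler manifolds with $c_1=0$}, Progr. Math. 39 (1983).

\bibitem[Bec]{Bec} T. Beckmann, {\em Derived categories of hyper-K\"ahler manifolds: extended Mukai vector and integral structure}, Compos. Math. 159 (2023); arXiv:2103.13382.

\bibitem[BSW]{BSW} J.-M. Bismut, S. Shen, Z. Wei, {\em Coherent sheaves, superconnections, and Riemann--Roch--Grothendieck}, Progr. Math. 347 (2023).

\bibitem[Blo]{Blo} J. Block, {\em Duality and equivalence of module categories in noncommutative geometry}, CRM Proc. Lecture Notes 50 (2010).

\bibitem[BF]{BF} R.-O. Buchweitz, H. Flenner, {\em A semiregularity map for modules and applications to deformations}, Compos. Math. 137 (2003).

\bibitem[Con]{Con} J. H. Conway, {\em The automorphism group of the 26-dimensional even unimodular Lorentzian lattice}, J. Algebra 80 (1983).

\bibitem[FLa]{FanLai} Y.-W. Fan, K.-W. Lai, {\em Categorical Nielsen realization problems for generic K3 surfaces}, arXiv:2302.12663.

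\bibitem[FLL]{FLL} Y.-W. Fan, T.-J. Lee, C. Li, {\em Contractibility of stability spaces of K3 categories I: A convexity criterion}, arXiv:2612.42107.

\bibitem[FLo]{FarbLoo} B. Farb, E. Looijenga, {\em The Nielsen realization problem for K3 surfaces}, arXiv:2104.08187.

\bibitem[FWZ]{FWZ} J. Fu, S. Wang, Z. Zheng, {\em A proof of Mongardi's conjecture on finite symplectic group actions on hyperk\"ahler manifolds of $K3^{[n]}$ type}, arXiv:2610.11109.

\bibitem[GHV]{GHV} M. Gaberdiel, S. Hohenegger, R. Volpato, {\em Symmetries of K3 sigma models}, Commun. Number Theory Phys. 6 (2012).

\bibitem[Get]{Get} E. Getzler, {\em Cartan homotopy formulas and the Gauss--Manin connection in cyclic homology}, Israel Math. Conf. Proc. 7 (1993).

\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek, G. K. Sankaran, {\em Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009).

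\bibitem[HT13]{HT13} B. Hassett, Yu. Tschinkel, {\em Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. 13 (2013).

\bibitem[HT22]{HT22} B. Hassett, Yu. Tschinkel, {\em Equivariant derived equivalence and rational points on K3 surfaces}, arXiv:2205.14470.

\bibitem[HT23]{HT} B. Hassett, Yu. Tschinkel, {\em Involutions on K3 surfaces and derived equivalence}, arXiv:2303.03294.

\bibitem[HM16]{HM290} G. H\"ohn, G. Mason, {\em The 290 fixed-point sublattices of the Leech lattice}, J. Algebra 448 (2016); arXiv:1505.06420.

\bibitem[HM19]{HM} G. H\"ohn, G. Mason, {\em Finite groups of symplectic automorphisms of hyperk\"ahler manifolds of type $K3^{[2]}$}, Bull. Inst. Math. Acad. Sin. 14 (2019).

\bibitem[Huy06]{HuyFM} D. Huybrechts, {\em Fourier--Mukai transforms in algebraic geometry}, Oxford, 2006.

\bibitem[Huy16]{Huy16} D. Huybrechts, {\em On derived categories of K3 surfaces, symplectic automorphisms and the Conway group}, Adv. Stud. Pure Math. 69 (2016); arXiv:1309.6528.

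\bibitem[HMS]{HMS} D. Huybrechts, E. Macr\`i, P. Stellari, {\em Derived equivalences of K3 surfaces and orientation}, Duke Math. J. 149 (2009).

\bibitem[IU]{IU} A. Ishii, H. Uehara, {\em Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. 71 (2005).

\bibitem[Kal06]{Kal06} D. Kaledin, {\em Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).

\bibitem[Kal17]{Kal17} D. Kaledin, {\em Spectral sequences for cyclic homology}, Progr. Math. 324 (2017).

\bibitem[Mar]{Mar} E. Markman, {\em Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections}, Kyoto J. Math. 53 (2013); arXiv:0912.4981.

\bibitem[Mat]{Mat} A. Mathew, {\em Kaledin's degeneration theorem and topological Hochschild homology}, Geom. Topol. 24 (2020).

\bibitem[MSYZ]{MSYZ} D. Maulik, J. Shen, Q. Yin, R. Zhang, {\em The D-equivalence conjecture for hyper-K\"ahler varieties via hyperholomorphic bundles}, Invent. Math. 241 (2025).

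\bibitem[Mon15]{Mon15} G. Mongardi, {\em A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds}, Asian J. Math. 19 (2015).

\bibitem[Mon16]{Mon16} G. Mongardi, {\em Towards a classification of symplectic automorphisms on manifolds of $K3^{[n]}$ type}, Math. Z. 282 (2016).

\bibitem[Muk]{Muk} S. Mukai, {\em Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. 94 (1988).

\bibitem[NS]{NS} T. Nikolaus, P. Scholze, {\em On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[Nik]{Nik} V. V. Nikulin, {\em Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem[Plo]{Plo} D. Ploog, {\em Equivariant autoequivalences for finite group actions}, Adv. Math. 216 (2007).

\bibitem[Tae]{Tae} L. Taelman, {\em Derived equivalences of hyperk\"ahler varieties}, Geom. Topol. 27 (2023).

\bibitem[Tod]{Tod} Y. Toda, {\em Deformations and Fourier--Mukai transforms}, J. Differential Geom. 81 (2009).

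\bibitem[Wei]{Wei} Z. Wei, {\em Deformations of cohesive modules on compact complex manifolds}, arXiv:2308.01266.

\end{thebibliography}

\end{document}
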